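\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amssymb,amscd,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Lemma]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Sn}{{\mathfrak S}}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diag}{diag}

\title{The Ring of Polynomial Functors beyond Prime Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16H10; 16G30; 16G60; 18A25; 20G43}
\keywords{Polynomial functors; Schur algebras; Green orders;
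B\"ackstr\"om orders; Blocks; Representation type}

\begin{document}

\begin{abstract}
Let $p$ be a prime and $p\leq n<2p$. We show that polynomial functors of
degree at most $n$ on finitely generated free abelian groups are the modules
over an explicit ring of matrices, for coefficients in which $n!/p$ is
invertible. The case $n=p$ with $p$-adic coefficients is Zimmermann's
theorem. For all $n$ and all $p$ we determine the blocks, and the
representation type of the torsion free $p$-adic functors and of the
functors with values in vector spaces of characteristic $p$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\A_R^n$ be the category of polynomial functors of degree at most $n$,
in the sense of Eilenberg and Mac Lane \cite{EM}, from finitely generated
free abelian groups to finitely generated $R$-modules. It is the module
category of a ring, for which generators and relations were found by Baues
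\cite{Baues} when $n=2$, and by Baues, Dreckmann, Franjou and Pirashvili
\cite{BDFP} in general. The structure of the ring is hard to read from
this presentation.

Drozd \cite{Drozd2,Drozd3} identified $\A^2_\Z$ and $\A^3_{\Z[1/2]}$ with the
module categories of certain matrix orders. He conjectured a similar
description of $\A^p_R$ for every prime $p$ and $R=\Z[1/(p-1)!]$
\cite[Conjecture 7.1]{Drozd3}. Zimmermann \cite{Z} proved this over the ring
$\hat\Z_p$ of $p$-adic integers: up to factors $\hat\Z_p$ one obtains a Green
order in the sense of Roggenkamp \cite{Rog}. In degrees larger than $p$, the
only classification results we know of concern $p=2$ and $n=3$. There Drozd
\cite{Drozd3} showed that the whole category is wild, while the torsion free
functors and the functors with values in vector spaces are tame.

\medskip

Our main result, Theorem~\ref{main}, extends Zimmermann's theorem from the
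degree $p$ to all degrees $n\leq 2p-1$, for every prime. We write down an
order $\Lambda^n$ over $\Z$ such that $\A_R^n$ is equivalent to
$(R\otimes\Lambda^n)$-mod whenever $n!/p$ is invertible in $R$. It consists
of blocks of Schur algebras, glued along the edges of Young's lattice. For
$n=p$ this gives Drozd's conjecture over its original coefficient ring. The
bound $n<2p$ is exactly the range in which the Sylow $p$-subgroups of
$\Sn_n$ are cyclic.

Two further results hold without restriction on $n$ or $p$.
Theorem~\ref{blocks} determines the blocks of $\A^n_{\hat\Z_p}$.
Theorem~\ref{type} determines representation types. For instance, functors
with values in vector spaces of characteristic $p$ are of finite type for
$n\leq p$, tame for $n=p+1$, and wild for $n\geq p+2$. If $p\geq5$, the
torsion free $p$-adic functors are of finite type for $n\leq p+1$, tame of
type $\tilde E_7$ for $n=p+2$, and wild afterwards.

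The proof in \cite{Z} computes extension groups modulo $p$ and then lifts to
characteristic $0$. We work integrally from the start. The ring in degree
$n$ is a pullback of the ring in degree $n-1$ and a Schur algebra. The
comparison map behind this observation was studied by Xantcha \cite{X}. We
compute the gluing by means of Steinberg's tensor product theorem. The other
ingredient is the structure of Schur algebra blocks of cyclic defect, which
is due to K\"onig \cite{Koenig}.

Section~\ref{generalities} introduces the rings, and Section~\ref{schur}
collects what we need about Schur algebras. Section~\ref{pullbacks} contains
the pullback diagram and the classification of blocks. The order
$\Lambda^n$ is the subject of Section~\ref{order}, and representation types
are treated in Section~\ref{types}.

\section{Generalities on polynomial functors}\label{generalities}

\subsection{Definitions}

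Coefficient rings $R$ are commutative and noetherian, modules are finitely
generated, and functors satisfy $F(0)=0$. For an abelian group $E$ let
$R[E]$ be its group ring, with basis $[g]$, $g\in E$, and augmentation ideal
$I$. The power $I^m$ is spanned by the elements
$$\delta(g_1,\dots,g_m)=\sum_{T\subseteq\{1,\dots,m\}}(-1)^{m-|T|}
\Bigl[\sum_{t\in T}g_t\Bigr].$$
Modulo $I^{m+1}$ this expression is symmetric and additive in each variable.
A functor $F$ has degree at most $n$ if the linear maps
$R[\Hom(A,B)]\to\Hom_R(FA,FB)$ vanish on $I^{n+1}$. This is equivalent to
the definition by cross effects \cite{EM}.

\subsection{The rings}

Fix an integer $N$ at least as large as all the degrees under consideration,
and put $E=M_N(\Z)$. We now give $R[E]$ the product $[g][h]=[gh]$. The
submodules $I^m$ defined above are ideals for this product too. Put
$$\Gamma_R^n=R[E]/(R[0]+I^{n+1}).$$
Then $\Gamma^0_R=0$ and $\Gamma_R^n=R\otimes\Gamma_\Z^n$. The following
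lemma is well known (cf.\ \cite{Pir,X}).

\begin{Lemma}
Evaluation at $\Z^N$ is an equivalence
$\A_R^n\simeq\Gamma_R^n\text{\rm -mod}$.
\end{Lemma}

\begin{proof}
The functor $R[\Hom(\Z^N,-)]/(R[0]+I^{n+1})$ belongs to $\A^n_R$ and
represents the evaluation, by Yoneda's lemma. Evaluation is exact. It kills
no nonzero object $F$, since all the cross effects $F(\Z|\dots|\Z)$ with at
most $n$ arguments are direct summands of $F(\Z^N)$. So the representing
functor is a progenerator.
\end{proof}

Let $V=R^N$. The Schur algebra $S_d=\End_{R\Sn_d}(V^{\otimes d})$ is the
algebra of symmetric tensors in $M_N(R)^{\otimes d}$. It has a basis
$\xi_\alpha$ indexed by the multisets $\alpha$ of $d$ matrix units, where
$\xi_\alpha$ is the sum of the distinct tensors with these factors. If
$x^\alpha$ is the corresponding monomial in the matrix entries, then
$g^{\otimes d}=\sum_\alpha x^\alpha(g)\xi_\alpha$. For $1\leq d\leq n$ we
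obtain a ring homomorphism
$$\gamma_d:\Gamma_R^n\lra S_d,\qquad [g]\longmapsto g^{\otimes d}.$$
We regard $S_d$-modules as $\Gamma^n_R$-modules by means of $\gamma_d$.

\section{A review of Schur algebras}\label{schur}

Put $\cO=\hat\Z_p$, $K=\hat\Q_p$ and $k=\F_p$. Unless another ring is named,
the coefficients are $\cO$, and $\Gamma^n=\Gamma^n_\cO$. A bar denotes
reduction modulo $p$, and $\equiv$ denotes congruence modulo $p$.

\subsection{Standard facts}

A partition $\lambda$ is \emph{restricted} if $\lambda_i-\lambda_{i+1}<p$ for
all $i$. Every $p$-core is restricted. We write $\kappa^+$ for the set of
partitions obtained from $\kappa$ by adding one box.

\begin{itemize}
\item[(S1)] The algebra $K\otimes S_d$ is split semisimple. Its simple
modules are spanned by the Weyl lattices $\Delta(\lambda)$,
$\lambda\vdash d$, whose characters are the Schur functions $s_\lambda$. The
tops $L(\lambda)$ of these lattices are the simple $S_d$-modules, and are
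absolutely simple. The decomposition matrix is unitriangular. The projective
cover $P(\lambda)$ has a filtration by Weyl lattices, with $\Delta(\lambda)$
on top, in which $\Delta(\mu)$ occurs $[\ol\Delta(\mu):L(\lambda)]$ times
\cite{Green,CPS}. In particular characters determine composition factors,
and determine projective modules.

\item[(S2)] Let $\xi\in S_d$ be the projection onto the weight space of
weight $(1^d)$. Then $\xi V^{\otimes d}$ is free of rank one over
$\cO\Sn_d$, and $V^{\otimes d}\simeq S_d\xi$. Moreover $\xi L(\lambda)\neq0$
if and only if $\lambda$ is restricted \cite[Chapter 6]{Green}.

\item[(S3)] Every partition is uniquely of the form $\kappa+p\nu$ with
$\kappa$ restricted, and
$L(\kappa+p\nu)\simeq L(\kappa)\otimes L(\nu)^{(1)}$. Here $(1)$ denotes the
Frobenius twist \cite[II.3.17]{Jantzen}.

\item[(S4)] Two partitions of $d$ belong to the same block of $S_d$ if and
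only if they have the same $p$-core \cite{Donkin}. The block of a $p$-core
$\mu$ is $\End_\cO(\Delta(\mu))$.

\item[(S5)] If $|\kappa|<p$, there are $p$ partitions of $|\kappa|+p$ with
core $\kappa$, say
$\kappa^0\rhd\kappa^1\rhd\dots\rhd\kappa^{p-1}$. We have
$\kappa^0=\kappa+(p)$, and the others are restricted. The composition
factors of $\ol\Delta(\kappa^i)$ are $L(\kappa^i)$ and, if $i<p-1$,
$L(\kappa^{i+1})$, each once. This is the decomposition matrix of a block of
weight one of a symmetric group \cite[Chapter 6]{JK}, combined with (S1) and
(S2).

\item[(S6)] We have $s_\kappa s_{(1)}=\sum_{\mu\in\kappa^+}s_\mu$. The
product of $s_\kappa$ with the $p$-th power sum is $\sum\pm s_\lambda$,
where $\lambda$ runs through the partitions obtained by adding a rim
$p$-hook to $\kappa$ \cite[I.3, I.5]{Macdonald}.
\end{itemize}

\subsection{Blocks of weight one}

For $m\geq1$ let $G(m)$ be the subring of
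$M_{m+1}(\Z)\times M_2(\Z)^{p-2}\times\Z$ formed by the elements
$$x=\left(\begin{pmatrix}a_0&b_0\\pc_0&d_0\end{pmatrix},\dots,
\begin{pmatrix}a_{p-2}&b_{p-2}\\pc_{p-2}&d_{p-2}\end{pmatrix},
a_{p-1}\right),\qquad a_i\equiv d_{i-1}\quad(1\leq i<p).$$
Here $a_0$ is an integer $m\times m$ matrix, $b_0$ is an integer column,
$c_0$ is an integer row, and the other coordinates are integers. The
components are numbered from $0$ to $p-1$. When we specify an element by some
of its coordinates, the remaining ones are zero. Let $e_0$ be given by
$a_0=1$, and let $e_i$ be given by $d_{i-1}=a_i=1$ for $1\leq i<p$. Put
$G_\cO(m)=\cO\otimes G(m)$.

The next lemma is K\"onig's description \cite{Koenig} in the form we need.
We include a proof.

\begin{Lemma}\label{weightone}
Let $|\kappa|<p$, and let $B$ be the block of $S_{|\kappa|+p}$ with core
$\kappa$. Let $f\in B$ be an idempotent of rank $m\geq1$ on $L(\kappa^0)$ and
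of rank one on the other simple $B$-modules. Fix a basis of $fL(\kappa^0)$.
Then there is an isomorphism $fBf\simeq G_\cO(m)$ under which the $i$-th
component belongs to $\kappa^i$, and $x$ acts on $fL(\kappa^0)$ by the
matrix $\ol a_0$.
\end{Lemma}

\begin{proof}
Suppose first that $m=1$. By (S5) we may identify $K\otimes fBf$ with
$M_2(K)^{p-1}\times K$ in such a way that $e_i\in B$ and
$Be_i\simeq P(\kappa^i)$. Then $e_0Be_0=\cO$, and $e_iBe_i$ is a local order
in $K\times K$ for $i\geq1$.

Put $d=|\kappa|+p$. As $p^2$ does not divide $d!$, we have
$p\varepsilon\in\cO\Sn_d$ for every central idempotent $\varepsilon$ of
$K\Sn_d$. So $S_d$ contains $p$ times every central idempotent of
$K\otimes S_d$. Hence $e_iBe_i$ contains $(p,0)$, and is therefore given by
the congruence $d_{i-1}\equiv a_i$.

The lattices $e_iBe_{i+1}$ and $e_{i+1}Be_i$ have rank one and lie in the
$i$-th component. After conjugating that component by a diagonal matrix they
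are $\cO E_{12}$ and $p^s\cO E_{21}$ for some $s$. The kernel $U$ of
$Be_{i+1}\to\Delta(\kappa^{i+1})$ consists of the elements of $Be_{i+1}$
which lie in the component of $\kappa^i$. Thus $e_iU=\cO E_{12}$ and
$e_{i+1}U=p\cO E_{22}$. By (S1), $U\simeq\Delta(\kappa^i)$ is generated by
$e_iU$. It follows that $e_{i+1}U=p^s\cO E_{21}E_{12}$, and $s=1$.

For general $m$ the module $Bf$ contains $P(\kappa^0)$ with multiplicity
$m$, which gives $fBf\simeq G_\cO(m)$. Since $GL_m(\cO)\to GL_m(k)$ is onto,
any basis of $fL(\kappa^0)$ is reached by conjugating the component
number $0$.
\end{proof}

For $x\in G_\cO(1)$ and $1\leq i<p$ put $t_i=(a_i-d_{i-1})/p$ and
\begin{equation}\label{rho}
\rho_i(x)=\begin{pmatrix}
a_i&0&0&0\\ b_{i-1}&a_{i-1}&0&0\\ c_i&0&d_i&0\\ t_i&-c_{i-1}&b_i&a_i
\end{pmatrix}.
\end{equation}
If $i=p-1$, the third row and the third column are omitted.

\begin{Lemma}\label{pim}
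In a suitable basis, $x$ acts on $k\otimes G_\cO(1)e_i$ by $\rho_i(x)$
modulo $p$.
\end{Lemma}

\begin{proof}
A basis of $G_\cO(1)e_i$ consists of $y_1=e_i$ and the elements $y_2$, $y_3$,
$y_4$ given by $b_{i-1}=1$, by $c_i=1$ and by $a_i=p$ respectively. We omit
$y_3$ if $i=p-1$. Multiplying out, we find
\begin{align*}
xy_1&=d_{i-1}y_1+b_{i-1}y_2+c_iy_3+t_iy_4,& xy_3&=d_iy_3+b_iy_4,\\
xy_2&=pc_{i-1}y_1+a_{i-1}y_2-c_{i-1}y_4,& xy_4&=pc_iy_3+a_iy_4.
\end{align*}
Since $d_{i-1}\equiv a_i$, this is the assertion.
\end{proof}

\section{On pullback diagrams}\label{pullbacks}

In this section $n\geq1$ is arbitrary.

\subsection{Passing from degree $n-1$ to degree $n$}

Let $J_n\subseteq S_n$ be the image of the trace map
$\End(V^{\otimes n})\to S_n$ for the action of $\Sn_n$. Explicitly,
\begin{equation}\label{J}
J_n=\bigoplus_\alpha\alpha!\,\cO\xi_\alpha,
\end{equation}
where $\alpha!$ is the product of the factorials of the multiplicities in
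$\alpha$. By Higman's criterion $J_n$ consists of the endomorphisms which
factor through a free $\cO\Sn_n$-module. Hence $J_n=S_n\xi S_n$. By (S2),
the simple modules of the finite ring
$$Q_n=S_n/J_n$$
are the $L(\lambda)$ with $\lambda\vdash n$ not restricted.

Let $\pi:\Gamma^n\to\Gamma^{n-1}$ be the projection. The additive map
$(\pi,\gamma_n)$ and its cokernel were studied by Xantcha \cite{X}. We use
the following formulation in terms of rings.

\begin{Prop}\label{square}
There is a pullback diagram of rings
$$\begin{CD}
\Gamma^n@>\gamma_n>>S_n\\ @V\pi VV@VVV\\ \Gamma^{n-1}@>\theta_n>>Q_n
\end{CD}$$
with $\theta_n[g]=g^{\otimes n}+J_n$. Consequently
$(\gamma_1,\dots,\gamma_n)$ identifies $\Gamma^n$ with a subring of finite
index of $S_1\times\dots\times S_n$. If $n<p$ the index is $1$.
\end{Prop}

\begin{proof}
The kernel of $\pi$ is spanned by the elements $\delta(g_1,\dots,g_n)$, where
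$\alpha=\{g_1,\dots,g_n\}$ runs through the multisets of matrix units.
By inclusion and exclusion,
$$\gamma_n\delta(g_1,\dots,g_n)=
\sum_{\sigma\in\Sn_n}g_{\sigma(1)}\otimes\dots\otimes g_{\sigma(n)}
=\alpha!\,\xi_\alpha .$$
These elements form a basis of $J_n$. So $\gamma_n$ maps $\ker\pi$
bijectively onto $J_n$. This shows that $\theta_n$ exists and that the square
is a pullback. The rest follows by induction, since $Q_n$ is finite, and is
zero for $n<p$.
\end{proof}

The Frobenius map is the identity on $M_N(k)$. Therefore, if $M$ is an
$\ol S_a$-module, $M'$ is an $\ol S_b$-module and $1\leq a+pb\leq n$, then
\begin{equation}\label{untwist}
M\otimes M'^{(1)}\simeq M\otimes M'\qquad\text{as $\Gamma^n$-modules.}
\end{equation}
On the left $\Gamma^n$ acts through $S_{a+pb}$, and on the right through
$S_{a+b}$.

The list of simple functors is known (cf.\ \cite{Kuhn2,Z}). In our setting it
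is obtained as follows.

\begin{Lemma}\label{simples}
The $L(\lambda)$ with $\lambda$ restricted and $1\leq|\lambda|\leq n$ are a
complete set of pairwise non isomorphic simple $\Gamma^n$-modules. They are
absolutely simple.
\end{Lemma}

\begin{proof}
The ideal $J_n$ maps onto $\prod\End_k(L(\lambda))$, where $\lambda$ runs
through the restricted partitions of $n$. So these modules remain absolutely
simple and distinct over $\Gamma^n$, and they are not
$\Gamma^{n-1}$-modules. All the other simple modules of $\prod_{d\leq n}S_d$
are killed by $\ker\pi$. As $\Gamma^n$ has finite index in this product,
every simple $\Gamma^n$-module is a composition factor of a simple module of
the product. Now use induction.
\end{proof}

Call an idempotent $e\in\Gamma^n$ \emph{basic} if it has rank one on every
simple module. Then $e\Gamma^ne$ is the basic order of $\Gamma^n$.

\begin{Prop}\label{basic}
Let $e'\in\Gamma^{n-1}$ be basic. Then $\theta_n(e')$ lifts to an idempotent
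$f\in S_n$ which has rank one on $L(\lambda)$ for all restricted
$\lambda\vdash n$. The idempotent $e=(e',f)$ of $\Gamma^n$ is basic, and
$$e\Gamma^ne=\{(y,x)\in e'\Gamma^{n-1}e'\times fS_nf\mid
\theta_n(y)=x+J_n\}.$$
\end{Prop}

\begin{proof}
The map $S_n\to Q_n\times\prod\End_k(L(\lambda))$, with $\lambda$ restricted,
is onto, because $J_n$ maps onto the second factor. Idempotents lift along
it since $\cO$ is complete. This gives $f$. The remaining statements follow
from Lemma~\ref{simples} and Proposition~\ref{square}.
\end{proof}

\subsection{The blocks in arbitrary degree}

By Proposition~\ref{square} the simple components of $K\otimes\Gamma^n$ are
indexed by the partitions $\lambda$ with $1\leq|\lambda|\leq n$. So the
blocks of $\Gamma^n$ divide this set into classes. Call $\lambda$
\emph{isolated} if it is a $p$-core and $|\lambda|>n-p+1$. The necessity of
the congruence in the next theorem is the familiar decomposition by the
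action of scalars \cite{Kuhn1}.

\begin{Theorem}\label{blocks}
Let $p$ be any prime and $n\geq1$. Each isolated partition forms a block of
$\A^n_{\hat\Z_p}$ by itself, and this block is equivalent to
$\hat\Z_p\text{\rm -mod}$. Two partitions which are not isolated belong to
the same block if and only if their sizes are congruent modulo $p-1$.
\end{Theorem}

\begin{proof}
Let $\lambda\vdash d$ be isolated, and let $\varepsilon\in S_d$ be its block
idempotent. It kills all simple $Q_d$-modules. Hence $\varepsilon\in J_d$,
and $(0,\dots,0,\varepsilon)\in\Gamma^d$. Suppose that $d<m\leq n$ and that
$\varepsilon$, with all other components zero, lies in $\Gamma^{m-1}$. A
simple $Q_m$-module is $L(\kappa+p\nu)$ with $\nu\neq\emptyset$. By (S3) and
\eqref{untwist}, $\Gamma^{m-1}$ acts on it through the Schur algebra of degree
$$m-(p-1)|\nu|\leq n-p+1<d.$$
So the idempotent $\theta_m(\varepsilon)$ kills every simple $Q_m$-module and
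is zero. Therefore $\varepsilon\in\Gamma^m$. By induction $\varepsilon$ is a
central idempotent of $\Gamma^n$, and
$\varepsilon\Gamma^n=\varepsilon J_d=\End_\cO(\Delta(\lambda))$.

Write $\lambda\sim\mu$ if $\lambda$ and $\mu$ lie in the same block. For
$t\in\Z$ the element $[t\cdot1]$ is central and acts on $\Delta(\lambda)$ by
$t^{|\lambda|}$. Taking for $t$ a primitive root modulo $p$, we see that
$\lambda\sim\mu$ forces $p-1$ to divide $|\lambda|-|\mu|$.

For the converse, note that the components of a central idempotent of
$\Gamma^n$ are central idempotents of the $S_d$. So, by (S4), partitions of
the same size and with the same core are equivalent. Next let
$|\kappa|\leq n-p$. By (S6) and (S4), the module
$\ol\Delta(\kappa)\otimes\ol V^{(1)}$ belongs to the block of
$S_{|\kappa|+p}$ containing $\kappa+(p)$. As a $\Gamma^n$-module it is
$\ol\Delta(\kappa)\otimes\ol V$, which has $L(\mu)$ as a subquotient for
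each $\mu\in\kappa^+$. Hence
\begin{equation}\label{link}
\kappa+(p)\sim\mu\qquad\text{for all }\mu\in\kappa^+.
\end{equation}
Every partition of $r$ can be turned into $(r)$ by moving one box at a time.
So \eqref{link} shows that for $1\leq r\leq n-p+1$ all partitions of $r$ are
equivalent to each other and to $(r+p-1)$. Thus the block of a partition of
such an $r$ depends only on $r$ modulo $p-1$.

Finally let $\lambda$ be not isolated, with $|\lambda|>n-p+1$. Removing a
rim $p$-hook gives a partition $\kappa$, and $\lambda\sim\kappa+(p)$. By
\eqref{link}, $\lambda$ is equivalent to a partition of
$|\lambda|-p+1\leq n-p+1$. This completes the proof.
\end{proof}

\section{The structure of polynomial functors of degree less than $2p$}
\label{order}

\subsection{Computing the gluing}

\begin{Lemma}\label{gluing}
If $p\leq n<2p$, then
$Q_n=\prod_{\kappa\vdash n-p}\End_k(L(\kappa^0))$. Through $\theta_n$, the
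module $L(\kappa^0)$ is isomorphic to the $\Gamma^{n-1}$-module
$L(\kappa)\otimes\ol V$.
\end{Lemma}

\begin{proof}
Since $n<2p$, the $p$-adic valuation of $\alpha!$ is $1$ if $x^\alpha$ is
divisible by the $p$-th power of a variable, and is $0$ otherwise. The
monomials of the first kind are exactly the matrix coefficients of
$W=\ol V^{\otimes(n-p)}\otimes\ol V^{(1)}$. So, by \eqref{J}, $J_n$ is the
annihilator of $W$. As $n-p<p$, the module $\ol V^{\otimes(n-p)}$ is
semisimple and contains every $L(\kappa)$, $\kappa\vdash n-p$. By (S3), $W$
is semisimple with constituents
$L(\kappa)\otimes\ol V^{(1)}=L(\kappa^0)$. This gives the first statement.
The second is \eqref{untwist}.
\end{proof}

\subsection{Describing the order; the main result}

Let $n<2p$. We consider tuples which consist of
\begin{itemize}
\item an integer $z_\mu$ for each $p$-core $\mu$ with $1\leq|\mu|\leq n$,
\item an element $x^\kappa\in G(m_\kappa)$ for each partition $\kappa$ with
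$0\leq|\kappa|\leq n-p$.
\end{itemize}
Here $m_\kappa$ is the size of the following block diagonal matrix
$D_\kappa$. It has a block $(z_\mu)$ for each $p$-core $\mu\in\kappa^+$. If
$\kappa=(p-i,1^{i-1})$ is a hook of size $p-1$, it has one further block,
the matrix $\rho_i(x^\emptyset)$ of \eqref{rho}. Thus $m_\emptyset=1$, and
$$D_\kappa=\diag(z_\mu\mid\mu\in\kappa^+)\qquad\text{if }|\kappa|\leq p-2.$$
The blocks $\rho_i$ occur only for $n=2p-1$. Writing $a_0^\kappa$ for the
coordinate $a_0$ of $x^\kappa$, we define
$$\Lambda^n=\Bigl\{\bigl((z_\mu),(x^\kappa)\bigr)\in
\prod_\mu\Z\times\prod_\kappa G(m_\kappa)\ \Big|\
a_0^\kappa\equiv D_\kappa\text{ for all }\kappa\Bigr\}.$$
By Lemma~\ref{pim} this is a ring. It has $p$-power index in a product of
full matrix rings over $\Z$. We label these by the partitions $\lambda$ with
$1\leq|\lambda|\leq n$: the component $z_\mu$ by $\mu$, and the $i$-th
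component of $x^\kappa$ by $\kappa^i$. Put $\Lambda^n_R=R\otimes\Lambda^n$.
The order $\Lambda^n_\cO$ is given by the same congruences, with entries
in $\cO$.

\begin{Theorem}\label{main}
Let $p$ be a prime and $p\leq n\leq2p-1$. Let $R$ be a commutative noetherian
ring in which $n!/p$ is invertible, for example $\hat\Z_p$ or a field of
characteristic $p$. Then there is an $R$-linear equivalence
$$\A_R^n\simeq\Lambda_R^n\text{\rm -mod}.$$
Moreover $\Lambda^n_{\hat\Z_p}$ is the basic order of $\Gamma^n_{\hat\Z_p}$.
\end{Theorem}

\begin{proof}
\emph{The case $R=\cO$.} We prove the following by induction on $n<2p$. There
are a basic idempotent $e=(f_1,\dots,f_n)$ of $\Gamma^n$ and isomorphisms
\begin{equation}\label{iso}
f_dS_df_d\simeq\prod_{\mu\vdash d,\ \mu\text{ a $p$-core}}\cO\ \times
\prod_{\kappa\vdash d-p}G_\cO(m_\kappa)\qquad(1\leq d\leq n)
\end{equation}
which respect the labels and together carry $e\Gamma^ne$ onto
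$\Lambda_\cO^n$. For $n<p$ this follows from Proposition~\ref{square}
and (S4).

Let $n\geq p$, and suppose that $e'=(f_1,\dots,f_{n-1})$ and the isomorphisms
for $d<n$ have been found. Choose $f_n$ by Proposition~\ref{basic}. Put
$r=n-p+1$, so that $r\leq p$ and $r<n$. Let $\kappa\vdash r-1$. By
Lemma~\ref{gluing}, $f_nL(\kappa^0)$ is isomorphic, as a module over
$e'\Gamma^{n-1}e'$, to the reduction of the $f_rS_rf_r$-lattice
$f_r(\Delta(\kappa)\otimes V)$.

Since $r-1<p$, the lattice $\Delta(\kappa)$ is a direct summand of
$V^{\otimes(r-1)}$. Hence $\Delta(\kappa)\otimes V$ is a summand of
$V^{\otimes r}$, and is projective. Its character is
$\sum_{\mu\in\kappa^+}s_\mu$. The only partitions of size at most $p$ which
are not $p$-cores are the hooks $\emptyset^j=(p-j,1^j)$. The set $\kappa^+$
contains such a hook only if $\kappa=(p-i,1^{i-1})$ for some $i$, and then it
contains exactly $\emptyset^{i-1}$ and $\emptyset^i$. These two make up the
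character of $P(\emptyset^i)$. By (S1), therefore,
$\Delta(\kappa)\otimes V$ is the direct sum of the $\Delta(\mu)$ for the
$p$-cores $\mu\in\kappa^+$ and, when $\kappa=(p-i,1^{i-1})$, of one copy of
$P(\emptyset^i)$.

By the induction hypothesis and Lemma~\ref{pim}, $f_nL(\kappa^0)$ thus has a
basis in which $e'\Gamma^{n-1}e'=\Lambda^{n-1}_\cO$ acts by $\ol D_\kappa$.
In particular its dimension is $m_\kappa$. Apply Lemma~\ref{weightone} with
this basis, for each $\kappa$, and apply (S4) to the cores. We obtain
\eqref{iso} for $d=n$, with $f_nS_nf_n$ acting on $f_nL(\kappa^0)$ by
$\ol a_0^\kappa$. By Lemma~\ref{gluing}, the condition $\theta_n(y)=x+J_n$ of
Proposition~\ref{basic} now reads $a_0^\kappa\equiv D_\kappa$ for all
$\kappa\vdash n-p$. This completes the induction.

\medskip

\emph{The general case.} Let $R_0$ be obtained from $\Z$ by inverting $n!/p$.
Both $\Gamma^n_R$ and $\Lambda^n_R$ arise from $R_0$ by extension of scalars.
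So it suffices to construct a Morita bimodule over $R_0$.

Let $\Delta_{R_0}(\lambda)$ be the Weyl lattice over $R_0$. Let $U_\lambda$ be
the right $\Lambda^n_{R_0}$-module of rows with entries in $R_0$ for the
matrix component labelled $\lambda$. Consider the
$(\Gamma^n_{R_0},\Lambda^n_{R_0})$-bimodule
$$X_0=\bigoplus_\lambda\Delta_{R_0}(\lambda)\otimes_{R_0}U_\lambda .$$
A prime $q\neq p$ which is not invertible in $R_0$ is larger than $n$. At
such a prime, $\Gamma^n_{\hat\Z_q}$ is the product of the endomorphism rings
of the Weyl lattices, by Proposition~\ref{square} and (S4). Also
$\Lambda^n_{\hat\Z_q}$ is the product of the full matrix rings. So the
$q$-adic completion of $X_0$ is a Morita bimodule.

At $p$ we have the Morita bimodule $\Gamma^ne$. As \eqref{iso} respects the
labels, $K\otimes\Gamma^ne$ and $K\otimes X_0$ are isomorphic bimodules. We
may therefore regard $\Gamma^ne$ as a full lattice in $K\otimes X_0$. Let $X$
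be the $R_0$-lattice in $\Q\otimes X_0$ which has completion $\Gamma^ne$ at
$p$ and agrees with $X_0$ at the other primes. All completions of $X$ are
stable under both rings, so $X$ is a bimodule. Being a progenerator with a
prescribed endomorphism ring can also be checked on completions. Hence $X$
is a Morita bimodule.
\end{proof}

\begin{Rem}
For $n=p$ the only gluing condition is $z_{(1)}\equiv a_0^\emptyset$. So
$\Lambda^p$ is the product of Drozd's order
$$\{(z,x)\in\Z\times G(1)\mid z\equiv a_0\}$$
and of one copy of $\Z$ for each $p$-core of size between $2$ and $p$. With
$R=\hat\Z_p$ we recover the main theorem of \cite{Z}. With $R=\Z[1/(p-1)!]$
we obtain \cite[Conjecture 7.1]{Drozd3}.
\end{Rem}

\begin{Rem}\label{omega}
Let $p$ be odd and $n=p+1$. Then $\Lambda^n$ is the product of Drozd's
order, of copies of $\Z$, and of
$$\Omega=\{(z_{(2)},z_{(1,1)},x)\in\Z\times\Z\times G(2)\mid
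a_0\equiv\diag(z_{(2)},z_{(1,1)})\}.$$
\end{Rem}

\begin{Rem}
For $n\geq2p$ we have only the recursive description of
Proposition~\ref{basic}. Since $\xi\in J_n$, we have
$\xi\Gamma^n\xi\simeq\cO\Sn_n$. A matrix description in these degrees would
thus include one for blocks of symmetric groups with non cyclic defect
groups.
\end{Rem}

\section{Lattices and representation type}\label{types}

Let $\cL^n\subset\A^n_\cO$ be the full subcategory of functors with torsion
free values. It is the category of $\Gamma^n$-lattices. Let $\F$ be an
algebraically closed field of characteristic $p$.

\subsection{Reduction to quivers}

A \emph{representation equivalence} is a full and dense additive functor
which reflects isomorphisms. We call a category \emph{wild} if a full
subcategory admits a representation equivalence onto the finite dimensional
modules of a free algebra in two variables, over a finite extension of the
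residue field.

A connected acyclic quiver has finite type if it is Dynkin, and is tame of
infinite type if it is Euclidean. Otherwise we call it wild. In that case
the modules of such a free algebra embed fully and exactly into its
representations \cite{Ringel}. No object in the image has a simple direct
summand, because nonzero modules over the free algebra have self-extensions.

We use two classical reductions.

\begin{itemize}
\item[(R1)] Let $A$ be a module-finite algebra over $\cO$ or $\F$ whose
simple modules are absolutely simple. Let $\epsilon$ be an idempotent such
that $C=\epsilon A\epsilon$ is basic, with radical $\mathfrak r$ and
primitive idempotents $\epsilon_i$. The \emph{separated quiver} of $C$ has
vertices $i$ and $i'$, and
$\dim\epsilon_j(\mathfrak r/\mathfrak r^2)\epsilon_i$ arrows $i\to j'$. If
it has a component which is not Dynkin, then $A$-mod has infinite type. If
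it has a wild component, then $A$-mod is wild. Indeed
$A\epsilon\otimes_C-$ is fully faithful. On $C/\mathfrak r^2$-modules, the
functor $M\mapsto(M/\mathfrak rM,\mathfrak rM)$ is full, reflects
isomorphisms, and reaches all representations without simple summands
\cite[X.2]{ARS}.

\item[(R2)] Let $H$ be a hereditary order in a split semisimple $K$-algebra,
with radical $\mathfrak h$. Let $A$ be an order with
$\mathfrak h\subseteq A\subseteq H$ such that $A/\mathfrak h$ is split
semisimple; such an $A$ is a B\"ackstr\"om order. Form a quiver with the
simple $A$-modules $T$ as sources, the simple $H$-modules $W$ as sinks, and
$[W:T]$ arrows $T\to W$. Then
$M\mapsto(M/\mathfrak hM\to HM/\mathfrak hM)$ is a representation
equivalence from $A$-lattices to the representations of this quiver without
simple summands \cite{GR,RR}.
\end{itemize}

For $r\geq1$ let $Y_r$ be the quiver with a source $\mu$ and a sink $\mu'$
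for each $\mu\vdash r$, and with a sink $\kappa$ for each $\kappa\vdash r-1$.
Its arrows are $\mu\to\mu'$, and $\mu\to\kappa$ for $\mu\in\kappa^+$.

\begin{Prop}\label{backstrom}
Let $p\leq n\leq2p-2$. Then $\Lambda^n_\cO$ is a B\"ackstr\"om order. The
components of its quiver are
\begin{itemize}
\item one quiver of type $A_2$ for each isolated partition,
\item $p-1$ quivers of type $A_3$ for each $\kappa$ with
$0\leq|\kappa|\leq n-p$,
\item the quivers $Y_1,\dots,Y_{n-p+1}$.
\end{itemize}
The quivers $Y_1$, $Y_2$, $Y_3$ have types $A_3$, $A_5$, $\tilde E_7$, and
$Y_4$ is wild.
\end{Prop}

\begin{proof}
Drop the conditions $a_0^\kappa\equiv D_\kappa$ and
$a_i^\kappa\equiv d_{i-1}^\kappa$ from the definition of $\Lambda^n_\cO$.
The resulting order $H$ is hereditary. Its radical is given by the vanishing
modulo $p$ of all $z_\mu$, $a_i^\kappa$ and $d_i^\kappa$. It is contained in
$\Lambda_\cO^n$, because no block $\rho_i$ occurs, and the quotient is a
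product of copies of $k$.

There is one simple $H$-module for each of the coordinates $z_\mu$,
$a_i^\kappa$, $d_i^\kappa$. For $i\geq1$, those for $d^\kappa_{i-1}$ and
$a^\kappa_i$ restrict to the simple module labelled $\kappa^i$. The one for
$z_\mu$ restricts to the simple module labelled $\mu$. The one for
$a_0^\kappa$ restricts to the sum of the simple modules labelled by
$\kappa^+$. This gives the list of components.

The quivers $Y_1$ and $Y_2$ are lines with three and five vertices. The
quiver $Y_3$ has three arms of lengths $1,3,3$, attached to the source
$(2,1)$. Finally $Y_4$ is connected and has three vertices of valency three,
namely $(3,1)$, $(2,1)$ and $(2,1,1)$.
\end{proof}

For the primes $2$ and $3$ we need a criterion which is valid in all degrees.

\begin{Lemma}\label{star}
Let $T$ be a simple $\Gamma^n$-module, and put
$\ell(T)=\sum_\lambda[\ol\Delta(\lambda):T]$. Here $1\leq|\lambda|\leq n$,
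and multiplicities are taken over $\Gamma^n$. If $\ell(T)\geq4$, then $\cL^n$
has infinite type. If $\ell(T)\geq5$, then $\cL^n$ is wild.
\end{Lemma}

\begin{proof}
For each $\lambda$ choose a maximal chain of $\Gamma^n$-lattices between
$p\Delta(\lambda)$ and $\Delta(\lambda)$. The stabiliser $H$ of these chains
in $K\otimes\Gamma^n$ is hereditary and contains $\Gamma^n$. Its simple
modules are the successive quotients of the chains. So (R2) applies to
$A=\Gamma^n+\mathfrak h$, and the component of $T$ in the quiver is a star
with $\ell(T)$ arms. The $A$-lattices form a full subcategory of $\cL^n$.
\end{proof}

\subsection{Some endomorphism rings}

\begin{Lemma}\label{corner}
If $p\geq3$, then $\A_\cO^{p+1}$ is wild and $\A_\F^{p+1}$ has infinite type.
If $p\geq5$, then $\A_\F^{p+2}$ is wild.
\end{Lemma}

\begin{proof}
Let $r\leq p-1$ and $n=p+r-1$. Let $\epsilon\in\Lambda^n_\cO$ be given by
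$z_\mu=1$ for $\mu\vdash r$ and $a_0^\kappa=1$ for $\kappa\vdash r-1$. Then
$C=\epsilon\Lambda^n_\cO\epsilon$ is the subring of
$$C'=\prod_{\mu\vdash r}\cO\times\prod_{\kappa\vdash r-1}M_{m_\kappa}(\cO)$$
defined by $a_0^\kappa\equiv D_\kappa$. Its radical is $pC'$. Let $u_{\mu\nu}$
be the number of $\kappa$ with $\mu,\nu\in\kappa^+$. From $pC'/p^2C'$ we see
that the separated quiver of $C$ has $\delta_{\mu\nu}+u_{\mu\nu}$ arrows
$\mu\to\nu'$. From $pC'/pC$ we see that the one of $\F\otimes C$ has
$u_{\mu\nu}$ arrows. For $r=2$ and $r=3$ the matrix $(u_{\mu\nu})$ is
$$\begin{pmatrix}1&1\\1&1\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}1&1&0\\1&2&1\\0&1&1\end{pmatrix}.$$
For $r=2$ over $\F$ the quiver has type $\tilde A_3$. For $r=2$ over $\cO$,
and for $r=3$ over $\F$, it is connected and properly contains a double
arrow. Now apply (R1).
\end{proof}

\begin{Lemma}\label{tame}
If $p\geq3$, then $\A_\F^{p+1}$ is tame.
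\end{Lemma}

\begin{proof}
Over $\F$, Drozd's order becomes a Brauer tree algebra \cite{Z}, which has
finite type. So by Remark~\ref{omega} we need only consider
$\F\otimes\Omega$.

In $\Omega$ let $e_0$ now be given by $z_{(2)}=z_{(1,1)}=1$ and $a_0=1$. Let
$\eta$ be given by $z_{(2)}=1$, $z_{(1,1)}=-1$ and $a_0=\diag(1,-1)$. Let
$v_0$ be given by $b_0=(1,-1)^t$, and $u_0$ by $c_0=(1,1)$. For
$1\leq i\leq p-2$ let $v_i$ be given by $b_i=1$, and $u_i$ by $c_i=1$. Thus
$v_i\in e_i\Omega e_{i+1}$ and $u_i\in e_{i+1}\Omega e_i$.

The elements $e_i,\eta,u_i,v_i$ generate $\cO\otimes\Omega$. Indeed, using
the idempotents $(e_0\pm\eta)/2$ we obtain all elements supported on the
coordinates $b_i$ and $c_i$. Their products give the multiples of $p$ in the
coordinates $a_i$ and $d_i$ for $i\leq p-2$. Together with the idempotents
these span the order. In $\F\otimes\Omega$ we have the relations
\begin{gather*}
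\eta^2=e_0,\qquad u_0v_0=0,\qquad u_{i+1}u_i=0,\qquad v_iv_{i+1}=0,\\
(u_0\eta v_0)^2=0,\qquad (u_iv_i)^2=0\quad(i\geq1).
\end{gather*}

Consider the algebra defined by this quiver and these relations. The loop
$\eta$ satisfies a quadratic equation with distinct nonzero roots. The other
relations are paths which neither begin nor end with $\eta$ and do not
contain $\eta^2$. At most two arrows start, and at most two end, at each
vertex. Each arrow other than $\eta$ has at most one nonzero continuation on
either side. So this is a finite dimensional clannish algebra with special
loop $\eta$, and it is tame by Crawley-Boevey's theorem \cite{CB}. The same
then holds for its quotient $\F\otimes\Omega$.
\end{proof}

\subsection{The primes $2$ and $3$}

\begin{Lemma}\label{small}
If $p=3$, then $\cL^5$ and $\A^5_\F$ are wild. If $p=2$, then $\cL^3$ and
$\A^3_\F$ have infinite type, and $\A^3_\cO$, $\cL^4$ and $\A^4_\F$ are wild.
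\end{Lemma}

The assertions for $p=2$ and $n=3$ are due to Drozd \cite{Drozd3}.

\begin{proof}
Let $n=2p-1$. Let $\epsilon\in\Lambda^n_\cO$ be given by $x^\emptyset=e_1$
and by $a_0^\kappa=\rho_i(e_1)$ for $\kappa=(p-i,1^{i-1})$. It is the
primitive idempotent of $T=L(p-1,1)$. For $p=3$ we read from \eqref{rho} that
$C=\epsilon\Lambda^n_\cO\epsilon$ consists of the
$(s,a,Z,w)\in\cO\times\cO\times M_2(\cO)\times\cO$ with
$$s\equiv a\equiv w,\qquad
Z\equiv\begin{pmatrix}a&0\\(a-s)/p&a\end{pmatrix}.$$
For $p=2$ the description is the same, without $w$. The number $\ell(T)$ is
the sum of the ranks of the components of $\epsilon$. It is $5$ for $p=3$ and
$4$ for $p=2$. For $p=2$ and $n=4$ it is at least $5$, since
$L(2,2)=T^{(1)}$ restricts to $T$. Lemma~\ref{star} gives the assertions on
lattices.

The radical $\mathfrak r$ of $C$ is defined by $a\equiv0$. On $\mathfrak r$
the functions $s/p$, $a/p$, $Z_{12}/p$ and $w/p$, taken modulo $p$, are
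linearly independent, and they vanish on $\mathfrak r^2$. So
$\dim\mathfrak r/\mathfrak r^2$ is at least $4$ for $p=3$ and at least $3$
for $p=2$. Reduction modulo $p$ lowers this dimension by at most one. By (R1)
we get the assertions on $\A^5_\F$, $\A^3_\F$ and $\A^3_\cO$.

There remains $\A^4_\F$ for $p=2$. Write $T_i=L(1^i)$ for the $i$-th exterior
power. Among functors on $\F_2$-vector spaces there is a non split extension
of $T_i$ by $T_j$ whenever $i,j\geq1$ and $|i-j|=1$ \cite{Franjou,Kuhn2}.
Precomposition with reduction modulo $2$ is fully faithful. So for
$i,j\leq4$ these extensions do not split in $\A^4_k$.

Now let $L=L(2,1,1)$. The decomposition matrix of $\Sn_4$ \cite{JK} shows
that $\ol\Delta(2,1,1)$ has the two composition factors $L$ and $T_4$, and
that $\ol\Delta(2,2)$ has the two factors $L(2,2)$ and $L$. Let $M$ be
$\ol\Delta(2,1,1)$ or the contravariant dual of $\ol\Delta(2,2)$. As an
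$S_4$-module, $M$ has simple top $L$. Suppose that a $\Gamma^4$-submodule $U$
of $M$ maps onto $L$. Then $J_4U\subseteq U$ is an $S_4$-submodule mapping
onto $J_4L=L$, and so $U=M$. Hence $\Ext^1(L,T_4)$ and $\Ext^1(L,T_2)$ are
nonzero in $\A^4_k$.

The separated quiver of $\A^4_\F$ therefore contains the square with sources
$T_3,L$ and sinks $T_2',T_4'$, as well as the arrow $T_1\to T_2'$. So it has a
wild component.
\end{proof}

\subsection{The classification}

\begin{Theorem}\label{type}
The representation types of $\A^n_\F$ and of $\cL^n$ are as follows, for all
$n\geq1$ and all primes $p$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c}
&finite&tame, not finite&wild\\ \hline
$\A^n_\F$, any $p$&$n\leq p$&$n=p+1$&$n\geq p+2$\\
$\cL^n$, $p\geq5$&$n\leq p+1$&$n=p+2$&$n\geq p+3$\\
$\cL^n$, $p=3$&$n\leq4$&never&$n\geq5$\\
$\cL^n$, $p=2$&$n\leq2$&$n=3$&$n\geq4$
\end{tabular}
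\end{center}
The whole category $\A^n_{\hat\Z_p}$ is wild for every $n>p$.
\end{Theorem}

\begin{proof}
Each of these categories is a full subcategory of the corresponding one in
the next degree. So only the boundary cases need to be checked.

The category $\A^p_\F$ has finite type, as it is given by a Brauer tree
algebra and a semisimple algebra. The rest of the first row follows from
Lemmas~\ref{corner}, \ref{tame} and \ref{small}, except for tameness when
$p=2$, which is \cite[Section 5]{Drozd3}.

If $p\geq5$, then $p+3\leq2p-2$. So the second row follows from
Proposition~\ref{backstrom} and (R2). For $n=p+2$ the only component of the
quiver which is not Dynkin has type $\tilde E_7$. The same proposition gives
the finite cases for $p=2$ and $p=3$. The remaining entries follow from
Lemma~\ref{small}, except for the tameness of $\cL^3$ when $p=2$, which is
\cite[Section 6]{Drozd3}. The last assertion is contained in
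Lemmas~\ref{corner} and \ref{small}.
\end{proof}

\begin{Cor}
Let $c(a,b)$ be the number of $p$-cores $\mu$ with $a\leq|\mu|\leq b$. Up to
isomorphism, $\cL^p$ has exactly $3p+c(2,p)$ indecomposable objects. If $p$
is odd, $\cL^{p+1}$ has exactly $6p+7+c(3,p+1)$.
\end{Cor}

\begin{proof}
Quivers of types $A_2$, $A_3$ and $A_5$ have $1$, $3$ and $10$ indecomposable
representations which are not simple. In Proposition~\ref{backstrom}, for
$n=p$, there are $p$ components of type $A_3$ and $c(2,p)$ of type $A_2$. For
$n=p+1$ there are $2p-1$ of type $A_3$, one of type $A_5$, and $c(3,p+1)$ of
type $A_2$.
\end{proof}

\begin{Rem}
The first number differs from the count at the end of the arXiv version of
\cite{Z}. The Green order has $p$ indecomposable projective lattices and $2p$
irreducible ones, which makes $3p$ rather than $3p-2$. Each partition of $p$
which is not a hook contributes one more lattice.
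\end{Rem}

\end{document}
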